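# A short proof of the one-move Markov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lambropoulou and Rourke that two braids have isotopic closures exactly when they differ by $L$-moves. We extend the $L$-equivalence class of a closed braid, one edge at a time, to a locally constant function on a space of polygons. The same argument gives their Markov theorem in link complements, from which we deduce the one for closed orientable 3-manifolds.

## 1. Overview

Markov's theorem [Ma], in the form given to it by Weinberg [W], says that braids with isotopic closures differ by conjugations and stabilizations. Lambropoulou and Rourke [LR] showed that a single move, the *$L$-move*, can replace both, and they carried this result over to other 3-manifolds. We reprove their theorem without assuming the classical one.

The idea is as follows. A closed braid is a polygon all of whose edges run positively round an axis. Let $X_k$ be the space of polygons in which $k$ marked edges are exempt from this requirement. We show that a locally constant function on $X_k$ which is unchanged by stabilization extends to a function of the same kind on $X_{k+1}$. Any isotopy between closed braids can be made into a path in some $X_k$, and a locally constant function is constant along a path.

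The closest earlier proof is Birman's [Bi], of which [BaC] is a detailed account. From it we take the *sawtooth*, a form of Alexander's trick [A]. The existence of sawteeth, their persistence under perturbation, and the equivalence of two sawteeth on one edge all occur there. That proof goes on to remove the peaks from a chain of moves of several types. Our extension lemma replaces this part, and we compare two sawteeth by sliding one point along the edge. Treating the bad parts of a whole isotopy one after another is also the method of Orevkov and Shevchishin [OS] for transversal links, where it involves the tangencies and triple points of a projection. A direct derivation of conjugation from $L$-moves is due to Häring-Oldenburg (see [HL]), and Lemma 2.2 is an algebraic version.

Other proofs use foliations on surfaces (Bennequin [Be], Birman–Menasco [BM]) or threadings of diagrams (Morton [Mo]). Still others follow a braiding procedure through the Reidemeister moves ([LR], Traczyk [T], and recently Ballinger–Conners [BC]). The present proof needs no Reidemeister theorem, no Seifert circles or surfaces, and no peak reduction. Only one edge is handled at a time, so we never have to ask whether two braiding operations commute. The only event to be examined during an isotopy is that this edge changes sign, and one thin triangle deals with it.

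Sections 2–4 prove the one-move theorem [LR, Theorem 2.3]. Section 5 proves the versions for link complements and closed 3-manifolds [LR, Theorems 5.5 and 5.10].

## 2. Polygons, braids and $L$-moves

A *polygon* is an oriented link embedded in $\mathbb R^3$ and made of finitely many straight edges. It is given by a cyclic list of vertices for each component, and consecutive edges may be collinear. Polygons are topologized by the positions of their vertices.

As in [LR], *isotopy* is generated by subdivision and by *$\Delta$-moves*. A $\Delta$-move replaces an edge by the other two sides of a triangle which meets the polygon only in that edge. This agrees with the usual notion of isotopy in $S^3$ (see [BZ]).

Braids run downwards and are taken up to braid isotopy. In $\sigma_i\in B_n$ the strand going from position $i$ to position $i+1$ passes over. For $\alpha\in B_n$, let $o_j(\alpha)\in B_{n+1}$ be obtained by inserting a vertical strand in position $j$, over all the others. Define $u_j(\alpha)$ in the same way with the new strand under all the others (compare [K]). Sliding the new strand sideways gives

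$$o_j(\alpha)\,\sigma_j=\sigma_j\,o_{j+1}(\alpha),\qquad \sigma_j\,u_j(\alpha)=u_{j+1}(\alpha)\,\sigma_j. \tag{1}$$

**Definition 2.1** ([LR]). An *$L$-move* cuts a strand at a point, continues the upper piece vertically to the bottom of the braid, and continues the lower piece vertically to the top. The two new arcs both pass over the rest of the braid, or both pass under it. Braids related by $L$-moves and their inverses are *$L$-equivalent*.

In particular, the following are $L$-moves on the strand which has position $i$ between $\alpha_1$ and $\alpha_2$:

$$\alpha_1\alpha_2\mapsto o_j(\alpha_1)\,\sigma_i^{\pm1}\,o_j(\alpha_2),\qquad \alpha_1\alpha_2\mapsto u_j(\alpha_1)\,\sigma_i^{\pm1}\,u_j(\alpha_2),\qquad j\in\{i,i+1\}. \tag{2}$$

To see this, push the strand across a neighbouring vertical line and back, and cut at one of the two points where it meets the line. The other point becomes the crossing $\sigma_i^{\pm1}$.

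**Lemma 2.2.** *The braids $\sigma_i\alpha$ and $\alpha\sigma_i$ are $L$-equivalent, by moves performed on whichever strand of the crossing $\sigma_i$ we choose. Hence conjugate braids are $L$-equivalent.*

**Proof.** By (1),

$$\begin{aligned}
o_{i+2}(\sigma_i)\,\sigma_{i+1}\,o_{i+2}(\alpha)&=\sigma_i\,o_{i+1}(\alpha)\,\sigma_{i+1}=o_i(\alpha)\,\sigma_i\,o_i(\sigma_i),\\
u_i(\sigma_i)\,\sigma_i\,u_i(\alpha)&=\sigma_{i+1}\,u_{i+1}(\alpha)\,\sigma_i=u_{i+2}(\alpha)\,\sigma_{i+1}\,u_{i+2}(\sigma_i).
\end{aligned}$$

In each line the left side comes from $\sigma_i\alpha$, and the right side from $\alpha\sigma_i$, by a move (2). The first line cuts the overstrand and the second cuts the understrand. ∎

**Theorem 2.3 (One-move Markov theorem [LR]).** *Closure gives a bijection from $L$-equivalence classes of braids to isotopy classes of oriented links.*

The map is well defined. Indeed, the two arcs created by an $L$-move close up to a loop lying over everything else, or under everything else, and this loop can be shrunk away. We prove surjectivity in §3 and injectivity in §4.

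## 3. Braiding by sawteeth

Let $A$ be the $z$-axis. The *pages* are the half-planes $\theta=\text{const}$ bounded by $A$. Put $\omega(p,q)=p_xq_y-p_yq_x$. An oriented segment $[p,q]$ is *positive*, *negative* or *flat* according as $\omega(p,q)$ is positive, negative or zero. Thus a segment is flat when it is coplanar with $A$. Any other segment misses $A$, and $\theta$ is strictly monotone along it. A polygon is *regular* if it has no flat edge.

A *closed braid* is a polygon whose edges are all positive. Its intersections with the pages, for $0\le\theta\le2\pi$, form a loop of configurations of points in a half-plane. From this loop we *read* a braid, viewing along $A$ and numbering the strands towards $A$. This braid is determined up to conjugacy, and its conjugacy class is locally constant. Every braid can be read from some closed braid, and that closed braid represents its closure.

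**Definition 3.1.** Let $e$ be a negative segment. A *tooth* on $e$ is a triangle whose base is a subsegment of $e$ and whose interior meets $A$.

Let $Z$ be a finite union of segments, each of which misses $e$ or meets it only in a common endpoint. A *sawtooth* on $e$ *avoiding* $Z$ is a finite set of teeth whose bases subdivide $e$, which lie in distinct planes, and which meet $Z$ at most in endpoints of $e$.

If a tooth has base $[p,q]$ and apex $c$, then $[p,c]$ and $[c,q]$ are positive, because the triangle surrounds $A$. Teeth in distinct planes can meet only on $e$.

When $e$ is an edge of a polygon $K$, we always take $Z$ to contain the other edges. Then $\Delta$-moves across the teeth of a sawtooth $S$ give a polygon $K^S$ in which $e$ has been replaced by positive edges.

**Remarks 3.2.** (1) *Sawteeth persist.* Move the apexes and the endpoints of $e$ and of the segments of $Z$ slightly, keeping common endpoints common and dividing $e$ in the same ratios. The result is still a sawtooth. Indeed, disjointness of compact sets, distinctness of planes and transverse intersection with $A$ are open conditions. So is the condition that a segment issuing from a corner of a tooth does not point into the closed tooth.

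(2) *Teeth can be truncated.* Let the tooth $T$ meet $A$ at $m$, and let the line from its apex through $m$ meet its base at $x$. Given a subsegment $I$ of the base, let $x_I$ divide $I$ in the ratio in which $x$ divides the base. Let $c_I$ be the point where the ray from $x_I$ through $m$ leaves $T$. The triangle $T|I$ with base $I$ and apex $c_I$ is a tooth contained in $T$. It depends continuously on $I$, and it is $T$ when $I$ is the whole base. As $I$ shrinks to a point $p$, it collapses to a segment in $T$ which starts at $p$ and crosses $A$.

**Lemma 3.3.** *If at most one segment of $Z$ is flat, then $e$ has a sawtooth avoiding $Z$.*

**Proof.** Let $p\in e$. The closed page through $p$ meets $Z$ in finitely many points and at most one segment. Seen from $p$, that segment subtends an angle less than $\pi$, whereas $A$ subtends $\pi$. So there are infinitely many $m\in A$ for which $[p,m]$ meets $Z$ at most in $p$. Different points $m$ span different planes with $e$. We can therefore choose $m$ so that this plane contains no segment of $Z$, except those collinear with $e$.

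Let $I\subset e$ be any segment close enough to $p$. Take as apex a point just beyond $m$ on the ray from the midpoint of $I$ through $m$. This gives a tooth with base $I$ lying close to $[p,m]$, so it misses the segments of $Z$ which do not contain $p$. By the choice of plane, it meets the others at most in $p$.

By compactness, every piece of a fine enough subdivision of $e$ is the base of such a tooth. Perturb the apexes to make the planes distinct. ∎

**Corollary 3.4 (Alexander's theorem).** *Every polygon is isotopic to a closed braid.*

**Proof.** Perturb it to be regular, and apply Lemma 3.3 to each negative edge in turn. ∎

## 4. Proof of Theorem 2.3

Let $X_k$ be the space of polygons with an ordered list of $k$ pairwise disjoint *marked* edges, such that every unmarked edge is positive and at most one edge is flat. These are open conditions, and regular polygons are dense in $X_k$. Every vertex lies on an unmarked edge, so no vertex lies on $A$. The space $X_0$ consists of the closed braids.

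A *spike* for $K\in X_k$ is a segment $[p,c]$ which crosses $A$ at an interior point and meets $K$ only in $p$, where $p$ is a vertex lying on no marked edge. Let $K^*$ be the vertex list obtained from that of $K$ by replacing $p$ with $p,c,p$. It describes a degenerate polygon, which runs out along the spike and back.

**Definition 4.1.** A function $f$ from $X_k$ to a set is *stable* if:

- **(a)** $f$ is locally constant;
- **(b)** $f$ is unchanged by subdividing an unmarked edge;
- **(c)** for every regular $K$ and every spike for $K$, we have $f(K')=f(K)$ for all $K'\in X_k$ close enough to $K^*$.

**Lemma 4.2.** *Let $f_0(K)$ be the $L$-equivalence class of a braid read from $K$. Then $f_0$ is a stable function on $X_0$.*

**Proof.** By Lemma 2.2, $f_0$ is well defined and satisfies (a) and (b). For (c), let the spike $[p,c]$ cross $A$ at $m$, and let $p$ lie in the page $\theta_0$. Identify all pages by rotation, and fix short intervals of pages about $\theta_0$ and $\theta_0+\pi$. Let $K'=(\dots,v,p_1,c',p_2,w,\dots)$ be a closed braid close to $K^*$.

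Outside the two intervals, $K'$ meets each page in $n$ points close to those of $K$ and one extra point close to $m$. In the interval about $\theta_0+\pi$, the extra point makes an excursion in a thin convex neighbourhood of $[m,c]$. No other point enters this neighbourhood, so the excursion can be retracted. In the interval about $\theta_0$, the extra point changes places with the point near $p$, inside a thin convex neighbourhood of $[m,p]$ which no other point enters. These two points therefore perform $j$ half twists along $[m,p]$, for some odd integer $j$.

We claim that $j=\pm1$. One point travels along $e_1=[v,p_1]$ and $e_2=[p_1,c']$, and the other along $e_3=[c',p_2]$ and $e_4=[p_2,w]$. View them along $A$, after a small perturbation. The only possible crossings are $e_1e_3$, $e_1e_4$ and $e_2e_4$, in that order. So $j=\pm1$ unless all three occur and alternate. Now each of $e_1,e_4$ has an endpoint on the plane spanned by $e_2$ and $e_3$, and so stays on one side of that plane. If $e_1$ passes over $e_3$ and $e_2$ over $e_4$, then $e_1$ is above the plane and $e_4$ is below it, so $e_1$ passes over $e_4$ as well. The same holds with over and under exchanged. Hence the crossings do not alternate, and the claim follows.

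Finally, pull the strand at $p$ along $[m,p]$ until it is the innermost strand of $K$ there. Then $K$ reads $\alpha_1\alpha_2$ and $K'$ reads $\alpha_1\sigma_n^{\pm1}\alpha_2$, with $\alpha_1,\alpha_2\in B_n$. This is a move (2). ∎

**Lemma 4.3 (Extension).** *For every stable $f$ on $X_k$ there is a stable $F$ on $X_{k+1}$ such that $F(K)=f(K)$ whenever the last marked edge of $K$ is positive. On the right, the mark on that edge is forgotten.*

**Proof.** Let $e=[a,b]$ be the last marked edge of $K$. If $e$ is positive, put $F(K)=f(K)$. If $e$ is negative, choose a sawtooth $S$ on it by Lemma 3.3. Then $K^S\in X_k$, and we put $F(K)=f(K^S)$.

*Step 1: the choice of sawtooth does not matter.* Let $S$ and $S'$ be sawteeth on $e$. By persistence and (a), we may assume that $K$ is regular and that all the teeth of $S$ and $S'$ lie in distinct planes. For $s\in e$, use $S'$ over $[a,s]$ and $S$ over $[s,b]$, truncating the teeth at $s$. This is a sawtooth, so it gives a regular polygon $K_s\in X_k$. We have $K_a=K^S$ and $K_b=K^{S'}$.

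Let $s$ tend to a point $s_0\in e$ from one side. Either the vertex list of $K_s$ tends to that of $K_{s_0}$, or exactly one truncated tooth collapses to a segment $[s_0,c]$. In the second case the segment lies in a tooth of which no part is used in $K_{s_0}$, so it meets $K_{s_0}$ only in $s_0$. Also $s_0$ lies on no remaining marked edge, since these miss $e$. Thus the segment is a spike, and $K_s$ tends to $K_{s_0}^*$.

By (a) in the first case and (c) in the second, $f(K_s)=f(K_{s_0})$ for $s$ near $s_0$. So $f(K_s)$ is constant along $e$, and $f(K^S)=f(K^{S'})$.

Thus $F$ is well defined wherever $e$ is not flat. There it satisfies (a), by persistence, and (b), by using the same sawtooth before and after subdividing.

*Step 2: the edge changes sign.* Let $e$ be flat in $K$, so that no other edge is flat. Since $a\notin A$, the equation $\omega(a,b)=0$ defines a smooth hypersurface near $K$. It cuts a small neighbourhood of $K$ into two connected halves, and $F$ is constant on each. We show that the two values agree.

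Let $[b,w]$ be the edge after $e$. It is positive, so the affine function $\omega(a,\cdot)$ is not identically zero on its line, and therefore changes sign at $b$. Choose points $b'$ and $b''$ on this line, just before and just after $b$. Moving $b$ to these points gives regular polygons

$$K'=(\dots,a,b',w,\dots),\qquad K''=(\dots,a,b'',w,\dots),$$

one in each half. Subdivide $K'$ at $b''$. Then $K'$ is obtained from $K''$ by a $\Delta$-move across the thin triangle $D=ab'b''$, and $[b',b'']$ is positive.

Suppose that $[a,b']$ is positive and $[a,b'']$ is negative. Then $D$ surrounds $A$, so it is a sawtooth for $K''$ with a single tooth. Hence $F(K'')=f(K')=F(K')$.

Suppose instead that $[a,b']$ is negative and $[a,b'']$ is positive. For $x\in(a,b']$, let $P_x=(\dots,a,x,b'',w,\dots)$, with last marked edge $[a,x]$. This polygon is embedded, since the two moving edges stay in $D$. The edge $[a,x]$ is negative. The edge $[x,b'']$ is positive, because $\omega(\cdot,b'')$ is positive at both $a$ and $b'$. So $F(P_x)=F(K')$ for all $x$.

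By Lemma 3.3 there is a sawtooth on $[a,b']$ avoiding $K''$. Let $T$ be its tooth at $a$, perturbed so as not to be coplanar with $D$. For $x$ near $a$, the single tooth $T|[a,x]$ is a sawtooth for $P_x$. Writing $c_x$ for its apex, we have

$$F(P_x)=f(\dots,a,c_x,x,b'',w,\dots).$$

As $x\to a$, this list tends to that of $K''$ with a spike at $a$. By (c), $F(K')=f(K'')=F(K'')$.

We give $F$ the common value on the hypersurface. Then (a) holds on all of $X_{k+1}$, and (b) follows for flat $e$ by perturbation.

*Step 3: spikes.* Let $K\in X_{k+1}$ be regular and have a spike. If $e$ is positive, (c) for $F$ is (c) for $f$. If $e$ is negative, Lemma 3.3 gives a sawtooth $S$ on $e$ which also misses the spike, because the spike is disjoint from $e$ and is the only flat segment present. The spike is then a spike for $K^S$. For $K'$ near $K^*$ the sawtooth persists, and $(K')^S$ is near $(K^S)^*$. Hence

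$$F(K')=f\big((K')^S\big)=f(K^S)=F(K).\qquad ∎$$

**Lemma 4.4.** *Two isotopic closed braids, suitably subdivided and marked, are joined by a path in some $X_N$.*

**Proof.** A $\Delta$-move is a subdivision followed by a motion of the new vertex, and subdivisions can be carried along motions. So, after subdivision, the two closed braids are joined by a path $K_t$, $0\le t\le1$, of polygons with $N$ vertices. By general position no vertex meets $A$. We shall mark all $N$ edges, after separating them by short positive edges.

Let $p$ be a vertex of $K_t$, preceded by $v$ and followed by $w$. Let $C$ be the closed convex cone spanned by $v-p$ and $p-w$. It is a plane sector of angle less than $\pi$, possibly a ray. Call a vector $\xi$ *good* at $p$ if $\omega(p,\xi)>0$ and $\xi\notin C$. Such a sector contains no half-plane and so cannot separate an open half-space. Hence the good vectors form a nonempty connected set.

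Consider the set of tuples $(t,(\xi_p)_p)$ in which each $\xi_p$ is good at the vertex $p$ of $K_t$. It is open in $[0,1]\times\mathbb R^{3N}$, and its slices are nonempty and connected, so it is path connected. At $t=0$ and $t=1$ the choice $\xi_p=w-p$ is good, because there $\omega(p,\cdot)\le0$ on $C$. Join these two choices by a path, and along it replace each vertex $p$ by the pair $p,\ p+\varepsilon\xi_p$.

The new short edges are positive. For small $\varepsilon$, the three edges near $p$ could meet improperly only if $\xi_p$ lay in a small perturbation of $C$. So, by compactness, one small $\varepsilon$ makes all these polygons embedded. At the two ends we have merely subdivided the given closed braids.

Mark the $N$ long edges, which are now disjoint. Flatness of two of them is a condition of codimension two, so a perturbation fixing the ends moves the path into $X_N$. ∎

**Proof of Theorem 2.3.** Surjectivity is Corollary 3.4. For injectivity, let $K_0$ and $K_1$ be isotopic closed braids, and join them by a path in $X_N$ as in Lemma 4.4. By Lemmas 4.2 and 4.3, $f_0$ extends successively to stable functions $f_1,\dots,f_N$ on $X_1,\dots,X_N$. All edges of $K_0$ and $K_1$ are positive, and $f_N$ is constant along the path. Therefore

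$$f_0(K_0)=f_N(K_0)=f_N(K_1)=f_0(K_1).\qquad ∎$$

**Remark 4.5.** Lemma 4.2 uses only conjugation and the move $\alpha_1\alpha_2\mapsto\alpha_1\sigma_n^{\pm1}\alpha_2$, which is a stabilization up to conjugation. So the argument also proves the classical Markov theorem.

## 5. Other 3-manifolds

### 5.1. Link complements

Fix a braid $B$ and a closed braid $\widehat B$ which reads $B$. By Corollary 3.4, every link complement has the form $S^3\setminus\widehat B$.

A *mixed braid* has *fixed* strands and *moving* strands. The fixed strands form $B$, and they occupy the same set of positions at the top as at the bottom. On closure the moving strands give a link in $S^3\setminus\widehat B$. A braid isotopy between mixed braids can be taken to hold $B$ still, since configuration spaces of the plane have $\pi_2=0$ [FN].

**Theorem 5.1** ([LR]). *Every oriented link in $S^3\setminus\widehat B$ is represented by a mixed braid. Two mixed braids represent isotopic links in $S^3\setminus\widehat B$ if and only if they are related by $L$-moves on moving strands.*

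**Proof.** The loop created by an $L$-move on a moving strand shrinks without meeting $\widehat B$, which gives the "if" part.

For the rest, repeat §§3–4 with polygons containing $\widehat B$, where the vertices of $\widehat B$ are held fixed, its edges are never marked, and no spike starts on it. Corollary 3.4 and Lemmas 4.3 and 4.4 apply unchanged, because they need to alter only the other components.

In Lemma 4.2 we read from the page $\theta=0$, or from a nearby page if the spike lies in the plane of that one. The ambiguity in the reading, and its change under deformation, is now conjugation by a braid in which the fixed points stay still. Such a braid is a product of crossings each of which involves a moving strand. So Lemma 2.2 realizes the conjugation by $L$-moves on moving strands. The move produced by a spike is also on a moving strand. ∎

### 5.2. Closed orientable 3-manifolds

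Let $M$ be obtained by integral surgery on $\widehat B$. Every closed connected orientable 3-manifold arises in this way [Li, Wa]. By general position, links in $M$ are again represented by mixed braids.

For a component of $\widehat B$, let $\lambda$ be its framing curve on a thin tube around it, oriented like the component and drawn as a closed braid. A *braid band move* [LR, §5.2] adds $\lambda$ to a mixed braid and joins it to an adjacent moving strand by a half-twisted band, that is, by one crossing of either sign.

**Theorem 5.2** ([LR]). *Two mixed braids represent isotopic links in $M$ if and only if they are related by $L$-moves on moving strands and braid band moves.*

**Proof.** The curve $\lambda$ bounds a disc in its surgery torus, so a braid band move is an isotopy in $M$.

Conversely, a generic isotopy in $M$ crosses the cores of the surgery tori finitely often. Between crossings it is an isotopy in $S^3\setminus\widehat B$. Each crossing replaces a link $J$ by a band sum $J'$ of $J$ with $\lambda$ or with its reverse. Running the crossing backwards exchanges these two possibilities, so we may assume the first. By Theorem 5.1 it suffices to find one pair of mixed braids for $J$ and $J'$ which differ by a braid band move.

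Shrink the band towards $\lambda$, dragging $J$ with it, until it is a small half-twisted band attached to the middle of a positive edge of $J$. We arrange that it runs along a segment $\gamma$ which lies in a page and joins that edge to $\widehat B$. Make $J$ regular, and braid it as in Corollary 3.4, including $\widehat B\cup\gamma$ in $Z$. This is allowed because $\gamma$ is the only flat segment.

The teeth miss $\widehat B\cup\gamma$, so they also miss the tube and the band once these are made thin enough. The same $\Delta$-moves therefore turn both $J$ and $J'$ into closed braids. After the band is contracted along $\gamma$, which is a braid isotopy, these differ by a braid band move. ∎
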